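\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\title[Powers of a current in two variables]
{Powers of a current in two variables and multiple points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

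\begin{document}
\begin{abstract}
We study the quotient of the polynomial ring in variables $x_{i,j}$ by the
coefficients of the series $x(s,t)^{k+1}$, that is, by the partial differential
ideal generated by a power of the unknown. For every $k$ we find a fermionic
formula for its character, a basis, and a faithful realization in an exterior
algebra. This extends Levi's theory of the ideal $[x^{k+1}]$ from one derivation to
two. As an application we obtain generators for the ideal of cycles with a point of
multiplicity greater than $k$ on a smooth surface.
\end{abstract}
\maketitle

\section*{Introduction}
The purpose of this paper is to describe the differential ideal $[x^{k+1}]$ in the
case of two commuting derivations. We start with the classical case of one
derivation.

Let $x(t)=\sum_{j\ge 0}x_jt^j$ and consider the quotient of $\C[x_0,x_1,\ldots]$ by
the coefficients of $x(t)^{k+1}$. Up to a factorial, $x_j$ is the $j$-th derivative
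of $x_0$, so these coefficients generate the differential ideal $[x_0^{k+1}]$. In
1942 Levi \cite{L} found a basis of the quotient and the exact weight below which
all monomials of a given degree lie in the ideal. The same algebra is a principal
subspace of an $\slth$-module of level $k$ \cite{FS} and the coordinate ring of the
arc space of a fat point \cite{BMS}. Its character is the sum side of an
Andrews--Gordon identity \cite{A}, and it embeds into an exterior algebra \cite{P}.

Now let $m$ be a nonnegative integer or $\infty$, and put
$$x(s,t)=\sum_{c=0}^m\sum_{j\ge 0}x_{c,j}s^ct^j,\qquad
A_k^m=\C[x_{c,j}]/\langle x(s,t)^{k+1}\rangle .$$
Here and below angle brackets denote the ideal generated by all coefficients. For
$m=\infty$ this is the ring of differential polynomials in two derivations modulo
$[x^{k+1}]$. For finite $m$ it is the arc algebra of the ideal generated by the
coefficients of a power of a binary form, an ideal recently studied in
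\cite{RSWY}. The structure of $A_k^m$ is known in the following cases:
\begin{itemize}
\item $m=0$ (see above);
\item $m=1$, where we get an algebra with two currents and monomial relations
(see \cite{FJMMT}, \cite{FF});
\item $m=2$, where we get the vacuum $\slth$-module of level $k$, graded by the PBW
filtration (see \cite{F});
\item $k=1$, where the answer follows from Haiman's work on the Hilbert scheme of
the plane \cite{H}, and leading monomials were found by Cavey \cite{Ca}.
\end{itemize}
The problem of passing from one derivation to two was taken up by Ait El Manssour
and Sattelberger \cite{AS}. They proved that the coefficients of $x(s,t)^{k+1}$
form a Gr\"obner basis when the degree in one of the variables is at most two, and
left the general case open. To our knowledge, neither a basis nor the character of
$A_k^m$ has been found for $k\ge 2$ and $m\ge 3$. We find both for all $k$ and $m$.

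We grade $A_k^m$ by $\deg_z x_{c,j}=1$, $\deg_u x_{c,j}=c$, $\deg_q x_{c,j}=j$. For
$\br=(r_1,\ldots,r_k)\in\Z_{\ge 0}^k$ put $|\br|=\sum_a ar_a$ and
$(q)_\br=\prod_a\prod_{j=1}^{r_a}(1-q^j)$. We prove (Theorem \ref{main}) that the
character of $A_k^m$ equals
\begin{equation}\label{chi}
\chi_k^m=\sum_{\br_0,\br_1,\ldots\in\Z_{\ge0}^k}\ \prod_{c=0}^m
(zu^cq^{-1})^{|\br_c|}\,
\frac{q^{\br_cA\br_c/2+\br_cB\br_{c+1}}}{(q)_{\br_c}},
\end{equation}
where $A_{a,b}=2\min(a,b)$ and $B_{a,b}=\max(0,a+b-k)$. In the sum $\br_c=0$ for
$c>m$, and only finitely many $\br_c$ are nonzero. We also prove that the
substitution
\begin{equation}\label{subst}
x(s,t)\mapsto\sum_{p=1}^k\psi_p(s,t)\phi_p(s,t),
\end{equation}
where $\psi_p$ and $\phi_p$ are series with independent anticommuting coefficients,
embeds $A_k^m$ into an exterior algebra. Thus a differential polynomial lies in
$[x^{k+1}]$ if and only if it is killed by this one substitution.

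The method comes from the paper \cite{FF} of B.~Feigin and E.~Feigin. They treat
two currents $a(t)$, $b(t)$ with monomial relations $a(t)^ib(t)^j=0$. A Gordon
filtration gives an upper bound for the character. A realization of each current as
a sum of vertex operators, followed by a degeneration, gives a lower bound, and the
two bounds meet. The relation $x(s,t)^{k+1}=0$ is not monomial. However, if we
regard it as a system of relations on the currents $x_c(t)=\sum_jx_{c,j}t^j$ and
degenerate in $s$ only, it turns into the monomial relations
$$x_c(t)^ax_{c+1}(t)^b=0,\qquad a+b=k+1 .$$
The currents now sit at the vertices of a path. Since a path is bipartite, the
degeneration of \cite{FF} can be run in one direction at the even vertices and in
the opposite direction at the odd ones. For two and three currents this appears in
\cite{FJMMT} and \cite{F}. It remains to show that nothing is lost in the first
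degeneration, and the realization (\ref{subst}) reduces this to level one. Comparing
initial forms with products in this way is a device of Sturmfels and Sullivant
\cite{SS}, \cite{S}.

The dual statement is geometric. The dual of $A_k^\infty$ consists of the symmetric
polynomials in $n$ points of the plane that vanish when $k+1$ of the points
coincide. We show that they are spanned by symmetrized products of $2k$ determinants.
For points on a line this follows from the theorem of Li and Li \cite{LL}, and for
$k=1$ from \cite{H}. We deduce that on any smooth projective surface, in a
sufficiently positive embedding, the forms of degree $n$ that vanish to order $n-k$
along the surface are spanned by products of $k$ minors of one matrix of linear
forms (Theorem \ref{surf}). Classical models for such a statement are the symbolic
powers of generic determinantal ideals \cite{DEP} and of Hankel ideals \cite{Co}.

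Two related questions are not settled here. We say nothing about three or more
derivations, where the path is replaced by a graph that is not bipartite. Nor do we
describe the non-symmetric polynomials that vanish when $k+1$ points of the plane
coincide.

The paper has three sections.

Section 1 sets up the dual spaces and the shuffle product.

Section 2 treats the algebras with monomial relations along a path.

Section 3 contains the main theorem, the basis, the analogue of Levi's weight bound
and the application to surfaces.

\section{Functional realization}
We fix $m$ and drop it from the notation. Let $S=\C[x_{c,j}]$. Each of its
homogeneous components with respect to the three gradings is finite-dimensional.
All dual spaces below are restricted duals.

Let $F(n)$ be the space of polynomials in $n$ points $P_a=(s_a,t_a)$ that are
symmetric in the points and have degree at most $m$ in each $s_a$. Put $F(0)=\C$ and
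$F=\bigoplus_nF(n)$. As in \cite{FS}, we identify $S^*$ with $F$ by sending a
functional $\theta$ on the component of $z$-degree $n$ to the polynomial
$$\theta\bigl(x(P_1)\cdots x(P_n)\bigr).$$
The three gradings become $n$, the total degree in the $s_a$ and the total degree
in the $t_a$. The functional $\theta$ vanishes on $\langle x(s,t)^{k+1}\rangle$
exactly when its polynomial vanishes for $P_1=\cdots=P_{k+1}$. Thus $A_k^*$ is the
space
$$Q_k=\{f\in F:\ f\text{ vanishes whenever $k+1$ of the points coincide}\}.$$

The shuffle product of $f\in F(n)$ and $g\in F(n')$ is
$$f*g=\sum_{J}f(P_a:a\in J)\,g(P_a:a\notin J),$$
where $J$ runs over the $n$-element subsets of $\{1,\ldots,n+n'\}$. With this
product $F$ is the symmetric algebra of $F(1)$. In particular it has no zero
divisors. For subspaces $U$ and $V$ we write $U*V$ for the span of the products, and
$U^{*k}$ for the $k$-fold product. If $k+1$ equal points are distributed among $k$
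factors, then some factor receives two of them. Hence
\begin{equation}\label{pigeon}
Q_1^{*k}\subset Q_k .
\end{equation}

By an alternant we mean a determinant $\det(s_a^{\al_b}t_a^{\beta_b})_{a,b=1}^n$.
Let $D$ be the span of all products $\Phi\Psi$ of two alternants in the same $n\ge0$
points, such that the degree in each $s_a$ is at most $\lfloor m/2\rfloor$ for
$\Phi$ and at most $\lceil m/2\rceil$ for $\Psi$. For $m=\infty$ there is no
restriction. Clearly $D\subset Q_1$.

For $1\le p\le k$ let $\psi_p(s,t)$ and $\phi_p(s,t)$ be generic series with
anticommuting coefficients, of degrees $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$
in $s$. Let $\Lambda$ be the exterior algebra on their coefficients, and let
$\rho:S\to\Lambda$ be the homomorphism (\ref{subst}).

\begin{lem}\label{ker}
The kernel of $\rho$ is the annihilator of $D^{*k}$.
\end{lem}
\begin{proof}
We have
$$\rho\bigl(x(P_1)\cdots x(P_n)\bigr)=\sum_{J_1\sqcup\cdots\sqcup J_k=\{1,\ldots,n\}}\
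\prod_{p=1}^k\prod_{a\in J_p}\psi_p(P_a)\phi_p(P_a).$$
The coefficient of an exterior monomial in $\prod_{a\in J}\psi_p(P_a)\phi_p(P_a)$ is
a product of two alternants in the points $P_a$, $a\in J$, up to a sign that depends
only on $|J|$. Every product allowed in $D$ occurs in this way. Hence the
functionals that factor through $\rho$ span $D^{*k}$.
\end{proof}

We also need a description of $F$ in which the variables $s_a$ are replaced by
colors. Write $f\in F(n)$ as
$$f=\sum_{\bc}s_1^{c_1}\cdots s_n^{c_n}f_\bc(t_1,\ldots,t_n)$$
and call $c_a$ the color of $t_a$ in $f_\bc$. Let $T_c$ be the set of variables of
color $c$ and let $n_c=|T_c|$. Then $f_\bc$ is symmetric in each $T_c$. Up to a
renaming of the variables it depends only on $\bn=(n_0,n_1,\ldots)$, and we denote it
by $f_\bn$. This gives a decomposition
$$F=\bigoplus_\bn F_\bn,\qquad F_\bn=\bigotimes_c\C[T_c]^{S_{n_c}} .$$
The shuffle product maps $F_\bn\otimes F_{\bn'}$ to $F_{\bn+\bn'}$. It is the sum
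over all ways to divide each set $T_c$ between the two factors. We put
$T_{-1}=\emptyset$, and $T_{m+1}=\emptyset$ if $m$ is finite.

\section{Commutative algebras attached to a path}
In this section we study the algebra
$$S/\langle x_c(t)^ax_{c+1}(t)^b:\ 0\le c\le m,\ a+b=k+1\rangle,$$
where $x_{m+1}(t)=0$. Its dual is $R_k=\bigoplus_\bn R_{k,\bn}$, where
$R_{k,\bn}\subset F_\bn$ consists of the polynomials that vanish whenever $k+1$
variables from one of the sets $T_c\cup T_{c+1}$ coincide. As in (\ref{pigeon}), we
have $R_1^{*k}\subset R_k$.

A symmetric polynomial that vanishes on a diagonal vanishes there to the second
order. Therefore
\begin{equation}\label{R1}
R_{1,\bn}=\Pi\cdot F_\bn,\qquad
\Pi=\prod_c\Delta(T_c)^2\prod_{t\in T_c,\ t'\in T_{c+1}}(t-t'),
\end{equation}
where $\Delta$ is the Vandermonde determinant.

\begin{theorem}\label{path}
We have $R_k=R_1^{*k}$ and $\ch R_k=\chi_k^m$.
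\end{theorem}

We first introduce the Gordon filtration. Fix $\bn$. Let
$\bl=(\la^0,\la^1,\ldots)$ be a sequence in which $\la^c$ is a partition of $n_c$
with parts at most $k$. Divide $T_c$ into clusters of sizes
$\la^c_1\ge\la^c_2\ge\cdots$ and set all variables of the $i$-th cluster equal to a
new variable $y_{c,i}$. Denote this specialization by $\varphi_\bl$. We order
partitions lexicographically, and sequences $\bl$ by the first color at which they
differ. Put
$$\Gamma_\bl=\{f\in R_{k,\bn}:\ \varphi_\bmu f=0\text{ for all }\bmu>\bl\}.$$
These spaces form an increasing filtration of $R_{k,\bn}$. The kernel of
$\varphi_\bl$ on $\Gamma_\bl$ is the preceding term of the filtration. For the
smallest $\bl$ all parts equal $1$, and the kernel is zero.

Let $F_\bl$ be the algebra of polynomials in the $y_{c,i}$ that are symmetric in the
variables attached to clusters of the same color and the same size. Put
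$$\Pi_\bl=\prod_c\ \prod_{i<j}(y_{c,i}-y_{c,j})^{2\min(\la^c_i,\la^c_j)}
\prod_{i,j}(y_{c,i}-y_{c+1,j})^{\max(0,\la^c_i+\la^{c+1}_j-k)} .$$
The proof of the theorem consists of two opposite inclusions.

\begin{lem}\label{upper}
$\varphi_\bl(\Gamma_\bl)\subset\Pi_\bl F_\bl$.
\end{lem}
\begin{proof}
Let $f\in\Gamma_\bl$. Both $\varphi_\bl f$ and $\Pi_\bl$ lie in $F_\bl$, so it is
enough to check divisibility by each factor of $\Pi_\bl$. Choose two clusters, of
sizes $a$ and $b$, with variables $y$ and $y'$. Specialize all other clusters and
call the result $h(t_1,\ldots,t_a;t'_1,\ldots,t'_b)$.

Suppose first that the two clusters have the same color and that $a\ge b$. Then $h$
is symmetric in its $a+b$ variables. It vanishes when $a+1$ of them coincide. For
$a=k$ this holds by the definition of $R_k$. For $a<k$ it holds because replacing the
parts $a,b$ by $a+1,1,\ldots,1$ makes $\bl$ larger. Differentiate the identity
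$$h(y,\ldots,y;y,t'_2,\ldots,t'_b)=0$$
with respect to $y$. By symmetry the $a+1$ resulting terms are equal, so each of them
is zero. Hence $h(y,\ldots,y;t'_1,\ldots,t'_b)$ is divisible by $(t'_1-y)^2$, and by
symmetry it is divisible by $\prod_j(t'_j-y)^2$. Setting all $t'_j=y'$ gives the
factor $(y-y')^{2b}$.

Suppose now that the colors are adjacent and that $a+b>k$. Expand
$h(y,\ldots,y;t'_1,\ldots,t'_b)$ in monomials in the differences $t'_j-y$. This
polynomial vanishes when any $k+1-a$ of the differences vanish. So each monomial
omits at most $k-a$ of the differences, and its degree is at least $a+b-k$. Setting
all $t'_j=y'$ gives the factor $(y-y')^{a+b-k}$.
\end{proof}

We now construct elements of $\Gamma_\bl$. The space $R_1$ consists of the matrix
elements of products of lattice vertex operators $V_c(t)$, for a Gram matrix with $2$
on the diagonal and $1$ next to it. So $R_1^{*k}$ corresponds to the realization
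$x_c(t)=\sum_{p=1}^kV_c^{(p)}(t)$ by $k$ independent copies. The next lemma is the
dual form of the degeneration used in \cite{FF}, with $V_c^{(p)}$ multiplied by
$\ve^p$ for even $c$ and by $\ve^{k+1-p}$ for odd $c$. Its proof does not use this
interpretation.

\begin{lem}\label{lower}
$\varphi_\bl(\Gamma_\bl\cap R_1^{*k})\supset\Pi_\bl F_\bl$.
\end{lem}
\begin{proof}
To the $i$-th cluster of color $c$ we attach the interval
$$I_{c,i}=\begin{cases}\{1,\ldots,\la^c_i\},& c\text{ even},\\
\{k+1-\la^c_i,\ldots,k\},& c\text{ odd}.\end{cases}$$
Then
\begin{equation}\label{overlap}
|I_{c,i}\cap I_{c,j}|=\min(\la^c_i,\la^c_j),\qquad
|I_{c,i}\cap I_{c+1,j}|=\max(0,\la^c_i+\la^{c+1}_j-k).
\end{equation}
For $1\le p\le k$ let $Y_{c,p}=\{y_{c,i}:p\in I_{c,i}\}$. The numbers $|Y_{c,p}|$ are
the column lengths of $\la^c$, completed by zeros and listed in direct or in reverse
order. Choose $f_p=\Pi g_p\in R_1$ with $|Y_{c,p}|$ variables of color $c$, as in
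(\ref{R1}), and put $f=f_1*\cdots*f_k\in R_{k,\bn}$.

The polynomial $\varphi_\bmu f$ is a sum over the distributions of the variables
among the $k$ factors. A term is zero if two variables of one cluster go to the same
factor. Any other term defines, for each color $c$, a matrix of zeros and ones with
row sums $\mu^c_i$ and column sums $|Y_{c,p}|$. Counting the ones in the first $j$
rows, we get
$$\mu^c_1+\cdots+\mu^c_j\le\sum_{p=1}^k\min(j,|Y_{c,p}|)=\la^c_1+\cdots+\la^c_j .$$
These inequalities imply $\mu^c\le\la^c$ for every $c$. Hence $\varphi_\bmu f=0$ for
$\bmu>\bl$, that is, $f\in\Gamma_\bl$.

For $\bmu=\bl$ all the inequalities are equalities. This forces the ones in the
$p$-th column to occupy the first $|Y_{c,p}|$ rows. So the $i$-th cluster of color $c$
sends one variable to each factor $f_p$ with $p\in I_{c,i}$, which can be done in
$\la^c_i!$ ways. By (\ref{R1}) and (\ref{overlap}),
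$$\varphi_\bl f=\Bigl(\prod_{c,i}\la^c_i!\Bigr)\,\Pi_\bl\prod_{p=1}^k
g_p(Y_{0,p},Y_{1,p},\ldots).$$
As the $g_p$ vary, the last products span the algebra generated by the power sums of
all the sets $Y_{c,p}$. For fixed $c$ these sets form a chain: they consist of the
variables attached to clusters of size at least $a$, for $a=1,\ldots,k$. Taking
differences, we get the power sums of the variables attached to clusters of size
exactly $a$. These generate $F_\bl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
By the two lemmas, $\varphi_\bl$ maps both $\Gamma_\bl$ and
$\Gamma_\bl\cap R_1^{*k}$ onto $\Pi_\bl F_\bl$. Induction on $\bl$ gives
$\Gamma_\bl\subset R_1^{*k}$, and so $R_k=R_1^{*k}$. Moreover, the graded pieces of
the filtration are the spaces $\Pi_\bl F_\bl$. Let $\br_c=(r_{c,1},\ldots,r_{c,k})$,
where $r_{c,a}$ is the number of parts of $\la^c$ equal to $a$. Then $n_c=|\br_c|$,
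the $q$-character of $F_\bl$ is $\prod_c(q)_{\br_c}^{-1}$, and
\begin{equation}\label{deg}
\deg\Pi_\bl=\sum_c\bigl(\br_cA\br_c/2-|\br_c|+\br_cB\br_{c+1}\bigr).
\end{equation}
Summing over $\bn$ and $\bl$, we obtain (\ref{chi}).
\end{proof}

\section{Currents in two variables}
\subsection{The degeneration}
We now compare $Q_k$ with $R_k$. Put $\|\bn\|=\sum_cc^2n_c$, so that the norm of the
monomial $s_1^{c_1}\cdots s_n^{c_n}$ is $\sum_ac_a^2$. For a nonzero homogeneous
$f\in F$ let $\ini f$ be the sum of its nonzero components $f_\bn$ of largest norm.
For a graded subspace $U\subset F$ let $\ini U$ be the span of these initial forms.
It is the associated graded space for the filtration by the norm, so
$\ch\ini U=\ch U$. The norm is additive under the shuffle product, and $F$ has no
zero divisors. Hence $\ini(f*g)=\ini f*\ini g$ and
\begin{equation}\label{mult}
\ini U*\ini V\subset\ini(U*V).
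\end{equation}

\begin{lem}\label{inQ}
Let $f\in Q_k$ be homogeneous. Then every component of $\ini f$ lies in $R_k$.
\end{lem}
\begin{proof}
Let $f_\bc$ be a nonzero coefficient of largest norm, and suppose that
$c_1,\ldots,c_{k+1}\in\{c,c+1\}$. Substitute $P_1=\cdots=P_{k+1}=(s,t)$ into $f$ and
take the coefficient of $s^{c_1+\cdots+c_{k+1}}\prod_{a>k+1}s_a^{c_a}$. We get
$$\sum_{\bc'}f_{\bc'}(t,\ldots,t,t_{k+2},\ldots,t_n)=0,$$
where $c'_a=c_a$ for $a>k+1$ and $c'_1+\cdots+c'_{k+1}=c_1+\cdots+c_{k+1}$. Among
sequences of $k+1$ integers with a given sum, the sum of squares is smallest exactly
when the terms differ by at most one. So either $\bc'$ has larger norm than $\bc$,
and then $f_{\bc'}=0$, or $\bc'$ is obtained from $\bc$ by permuting the first $k+1$
entries. The terms of the second kind are equal to each other because $f$ is
symmetric. Hence $f_\bc(t,\ldots,t,t_{k+2},\ldots,t_n)=0$.
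\end{proof}

The next lemma is the level one step. It is close to the computation of leading
monomials in \cite{Ca}.

\begin{lem}\label{inD}
$R_1\subset\ini D$.
\end{lem}
\begin{proof}
Fix $\bn$, and let $c_1\le\cdots\le c_n$ be the sequence in which $c$ occurs $n_c$
times. For $p\ge0$ choose a determinant $\Phi_p$ of distinct powers of
$n_{2p}+n_{2p+1}$ variables, and a determinant $\Psi_p$ of distinct powers of
$n_{2p-1}+n_{2p}$ variables. Here $n_{-1}=0$, and an empty determinant is $1$. Let
$\Phi$ be the alternant built from the monomials $s^pt^\beta$, where $p\ge0$ and
$\beta$ runs over the exponents in $\Phi_p$. Define $\Psi$ from the $\Psi_p$ in the
same way. The degree restrictions in the definition of $D$ hold, so $\Phi\Psi\in D$.
The Laplace expansion gives
$$\Phi=\sum_\al\pm s^\al\prod_p\Phi_p(t_a:\al_a=p),\qquad
\Psi=\sum_\ga\pm s^\ga\prod_p\Psi_p(t_a:\ga_a=p),$$
where $\al$ runs over the distinct rearrangements of the sequence
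$(\lfloor c_a/2\rfloor)$ and $\ga$ runs over those of $(\lceil c_a/2\rceil)$.

The norm of $s^{\al+\ga}$ is a constant plus $2\sum_a\al_a\ga_a$. It is largest
exactly when one permutation makes both $\al$ and $\ga$ weakly increasing. In that
case the pairs $(\al_a,\ga_a)$ are, in some order, the pairs
$(\lfloor c_a/2\rfloor,\lceil c_a/2\rceil)$, and each pair is determined by its sum.
Therefore $\ini(\Phi\Psi)$ lies in $F_\bn$ and equals
$$\pm\prod_{p\ge0}\Phi_p(T_{2p}\cup T_{2p+1})\,\Psi_p(T_{2p-1}\cup T_{2p}).$$

Determinants of powers span all alternating polynomials, and
$\prod_{c\ge-1}\Delta(T_c\cup T_{c+1})=\pm\Pi$. So $\ini D$ contains $\Pi$ times the
algebra generated by the power sums of the sets $T_c\cup T_{c+1}$, $c\ge-1$. Since
$T_{-1}$ is empty, induction on $c$ shows that this algebra contains the power sums
of every $T_c$. Hence it equals $F_\bn$, and the lemma follows from (\ref{R1}).
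\end{proof}

\begin{theorem}\label{main}
For all $k\ge1$ and $0\le m\le\infty$ the following statements hold.
\begin{enumerate}
\item $Q_k=D^{*k}$.
\item The substitution $(\ref{subst})$ defines an embedding $A_k^m\hookrightarrow\Lambda$.
\item The character of $A_k^m$ is the series $\chi_k^m$ given by $(\ref{chi})$.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply in turn Theorem \ref{path}, Lemma \ref{inD}, the inclusions (\ref{mult}) and
(\ref{pigeon}), and Lemma \ref{inQ}:
$$R_k=R_1^{*k}\subset(\ini D)^{*k}\subset\ini(D^{*k})\subset\ini Q_k\subset R_k .$$
So all these spaces are equal, and $\ch D^{*k}=\ch Q_k=\ch R_k=\chi_k^m$. Since
$D^{*k}\subset Q_k=(A_k^m)^*$, this proves (1) and (3). By (1) and Lemma \ref{ker},
the kernel of $\rho$ is $\langle x(s,t)^{k+1}\rangle$, which is (2).
\end{proof}

For $m=\infty$ the variables $s$ and $t$ play equal roles in $A_k^m$. This gives an
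identity that is not visible from (\ref{chi}).

\begin{cor}
The series $\chi_k^\infty$ is symmetric in $u$ and $q$.
\end{cor}

\subsection{Bases and weights}
Let $X_{c,a}(e)$ be the coefficient of $t^e$ in $x_c(t)^a$. We now give a basis of
the quasi-particle type introduced in \cite{FS} and \cite{G}.

\begin{prop}
The algebra $A_k^m$ has a basis consisting of the finite products
\begin{equation}\label{basis}
\prod_{c=0}^m\prod_{a=1}^k\prod_{j=1}^{r_{c,a}}X_{c,a}(e_{c,a,j}),
\end{equation}
where the $r_{c,a}$ are nonnegative integers, $r_{-1,b}=0$, and
\begin{gather}
\label{e1}
e_{c,a,1}\ge 2a\sum_{b>a}r_{c,b}+\sum_{b=1}^k\max(0,a+b-k)\,r_{c-1,b},\\
\label{e2}
e_{c,a,j+1}\ge e_{c,a,j}+2a .
\end{gather}
\end{prop}
\begin{proof}
Let $f\in Q_k$ be homogeneous and nonzero. Choose a nonzero component $f_\bn$ of
largest norm. It lies in $R_k$ by Lemma \ref{inQ}. Take the largest $\bl$ with
$\varphi_\bl f_\bn\ne0$. By Lemma \ref{upper} we have $\varphi_\bl f_\bn=\Pi_\bl g$
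with $g\in F_\bl$.

List the clusters by increasing color and, within one color, by decreasing size.
Consider the lexicographic order on monomials in which a later variable is larger.
Let $e_{c,a,j}$ be the exponent of the $j$-th cluster of color $c$ and size $a$ in
the leading monomial of $\Pi_\bl g$. The leading monomial of $\Pi_\bl$ has the
exponents for which (\ref{e1}) and (\ref{e2}) are equalities. The exponents in the
leading monomial of $g$ increase weakly with $j$. So the numbers $e_{c,a,j}$ satisfy
(\ref{e1}) and (\ref{e2}). The value of the functional $f$ on the corresponding
product (\ref{basis}) is the leading coefficient of $\Pi_\bl g$, which is nonzero.

Thus no nonzero element of $Q_k$ annihilates all the products (\ref{basis}), and
they span $A_k^m$. By (\ref{deg}) their generating function is $\chi_k^m$. Theorem
\ref{main} now shows that they are linearly independent.
\end{proof}

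Next we prove the analogue of Levi's weight bound. Let $m=\infty$ and give $x_{c,j}$
the weight $c+j$. Let $\omega(n)$ be the sum of the first $n$ terms of the sequence
$0,1,1,2,2,2,3,3,3,3,\ldots$.

\begin{cor}
Let $n=ak+b\ge1$ with $0\le b<k$, and put
$$w=2(k-b)\,\omega(a)+2b\,\omega(a+1).$$
Every monomial of degree $n$ and weight less than $w$ lies in $[x^{k+1}]$. For each
$w'\ge w$ some monomial of degree $n$ and weight $w'$ does not lie in $[x^{k+1}]$.
\end{cor}
\begin{proof}
The smallest degree of a nonzero alternant in $n$ points is $\omega(n)$. Since $F$ has
no zero divisors, Theorem \ref{main} shows that the smallest degree in
$Q_k\cap F(n)$ is the minimum of $2\sum_p\omega(n_p)$ over $n_1+\cdots+n_k=n$. The
function $\omega$ is convex, so this minimum is $w$. Multiplication by powers of
$t_1+\cdots+t_n$ gives nonzero elements of all larger degrees.
\end{proof}

\subsection{Smooth surfaces}
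Let $Y$ be a smooth complex surface and let $Y^{(n)}=Y^n/S_n$. Denote by
$\cI_k\subset\cO_{Y^{(n)}}$ the ideal of the reduced locus of cycles that contain a
point with multiplicity greater than $k$. Let $\cA_n$ be the sign component of the
direct image of $\cO_{Y^n}$ on $Y^{(n)}$. For a sequence $\nu=(n_1,\ldots,n_k)$ of
nonnegative integers with sum $n$, put
$$Y^{(\nu)}=\prod_pY^{(n_p)},\qquad \cA_\nu=\cA_{n_1}\boxtimes\cdots\boxtimes\cA_{n_k},$$
and let $\sigma_\nu:Y^{(\nu)}\to Y^{(n)}$ be the addition of cycles. This is a finite
map. Multiplying two alternating functions and summing over shuffles, we get a
morphism of coherent sheaves
\begin{equation}\label{sheaf}
\bigoplus_\nu\sigma_{\nu*}(\cA_\nu\otimes\cA_\nu)\longrightarrow\cI_k .
\end{equation}

\begin{lem}\label{onto}
The morphism $(\ref{sheaf})$ is surjective.
\end{lem}
\begin{proof}
For $Y=\C^2$ this is Theorem \ref{main}(1) with $m=\infty$. In general, surjectivity
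can be checked on analytic stalks. An analytic neighborhood of the support of a cycle
is isomorphic to a disjoint union of balls in $\C^2$. Such an isomorphism identifies
the stalks of (\ref{sheaf}) for $Y$ with those for $\C^2$.
\end{proof}

Now let $Y$ be projective and let $L$ be a very ample line bundle. Embed $Y$ by
$L^2$, so that the forms of degree $n$ on the ambient projective space make up
$S^nH^0(L^2)$. For a basis $\tau_1,\tau_2,\ldots$ of $H^0(L)$ let $M_L$ be the matrix
of linear forms $\tau_i\tau_j\in H^0(L^2)$.

\begin{theorem}\label{surf}
Let $H$ be an ample line bundle on a smooth projective surface $Y$, and let $n\ge1$.
For all sufficiently large $r$ and $L=H^r$ the following holds for $1\le k<n$. A form
of degree $n$ vanishes to order at least $n-k$ at every point of $Y$ if and only if it
is a linear combination of products of at most $k$ minors of $M_L$.
\end{theorem}

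The case $k=1$ concerns the equations of lowest degree of secant varieties. It is
contained in the work of Agostini and Park \cite{AP}.

\begin{proof}
Identify $S^nH^0(L^2)$ with the symmetric sections of $(L^2)^{\boxtimes n}$ on $Y^n$
by sending a product of $n$ linear forms to the sum of their external products in all
orders. The product of forms becomes the shuffle product. A minor
$\det(\tau_{i_a}\tau_{j_b})$ becomes the product of two determinants
$$\det(\tau_{i_a}(P_b))\cdot\det(\tau_{j_a}(P_b)).$$
A form of degree $n$ vanishes to order at least $n-k$ at a point $P$ exactly when its
derivatives of order $n-k-1$ vanish at $P$. Since $Y$ spans the ambient space, this
means that the corresponding section vanishes for $P_1=\cdots=P_{k+1}=P$.

The bundle $H^{\boxtimes n}$ descends to an ample line bundle on $Y^{(n)}$. We write
$(r)$ for the twist by its $r$-th power, both on $Y^{(n)}$ and, after pulling back,
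on $Y^{(\nu)}$. By the previous paragraph, the forms that vanish to order at least
$n-k$ along $Y$ make up $H^0(\cI_k(2r))$. Also
$$H^0(\cA_\nu(r))=\bigotimes_p\textstyle\bigwedge^{n_p}H^0(L).$$
Therefore the span of the products of at most $k$ minors is the image of the
composition
$$\bigoplus_\nu H^0(\cA_\nu(r))^{\otimes2}\longrightarrow
\bigoplus_\nu H^0\bigl((\cA_\nu\otimes\cA_\nu)(2r)\bigr)\longrightarrow
H^0(\cI_k(2r)).$$
The first map is surjective for large $r$. This is Serre's vanishing theorem on
$Y^{(\nu)}\times Y^{(\nu)}$, applied to the kernel of the restriction of
$\cA_\nu\boxtimes\cA_\nu$ to the diagonal. The second map is surjective for large $r$
by Lemma \ref{onto} and Serre's theorem on $Y^{(n)}$. There are finitely many $k$ and
$\nu$, so one bound for $r$ serves for all of them.
\end{proof}

\begin{thebibliography}{FJMMT}

\bibitem[AP]{AP}
D.~Agostini, J.~Park, \emph{Determinantal ideals of secant varieties}, preprint, 2025.

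\bibitem[AS]{AS}
R.~Ait El Manssour, A.-L.~Sattelberger, \emph{Combinatorial differential algebra of
$x^p$}, J. Symbolic Comput. 114 (2023).

\bibitem[A]{A}
G.~Andrews, \emph{An analytic generalization of the Rogers--Ramanujan identities for
odd moduli}, Proc. Nat. Acad. Sci. USA 71 (1974).

\bibitem[BMS]{BMS}
C.~Bruschek, H.~Mourtada, J.~Schepers, \emph{Arc spaces and the Rogers--Ramanujan
identities}, Ramanujan J. 30 (2013).

\bibitem[Ca]{Ca}
I.~Cavey, \emph{Effective divisors and Newton--Okounkov bodies of Hilbert schemes of
points on toric surfaces}, preprint, 2022.

\bibitem[Co]{Co}
A.~Conca, \emph{Straightening law and powers of determinantal ideals of Hankel
matrices}, Adv. Math. 138 (1998).

\bibitem[DEP]{DEP}
C.~De Concini, D.~Eisenbud, C.~Procesi, \emph{Young diagrams and determinantal
varieties}, Invent. Math. 56 (1980).

\bibitem[FF]{FF}
B.~Feigin, E.~Feigin, \emph{Two dimensional current algebras and affine fusion
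product}, J. Algebra 313 (2007).

\bibitem[FJMMT]{FJMMT}
B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin, Y.~Takeyama, \emph{Fermionic formulas for
$(k,3)$-admissible configurations}, Publ. Res. Inst. Math. Sci. 40 (2004).

\bibitem[FS]{FS}
B.~Feigin, A.~Stoyanovsky, \emph{Quasi-particles models for the representations of
Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem[F]{F}
E.~Feigin, \emph{The PBW filtration}, Represent. Theory 13 (2009), arXiv:math/0702797.

\bibitem[G]{G}
G.~Georgiev, \emph{Combinatorial constructions of modules for infinite-dimensional
Lie algebras, I. Principal subspace}, J. Pure Appl. Algebra 112 (1996).

\bibitem[H]{H}
M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity
conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem[L]{L}
H.~Levi, \emph{On the structure of differential polynomials and on their theory of
ideals}, Trans. Amer. Math. Soc. 51 (1942).

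\bibitem[LL]{LL}
S.-Y.~R.~Li, W.-C.~W.~Li, \emph{Independence numbers of graphs and generators of
ideals}, Combinatorica 1 (1981).

\bibitem[P]{P}
G.~Pogudin, \emph{Primary differential nil-algebras do exist}, Moscow Univ. Math.
Bull. 69 (2014).

\bibitem[RSWY]{RSWY}
C.~Raicu, S.~Sam, J.~Weyman, F.~Yang, \emph{Powers of binary forms and derived
Hermite reciprocity}, arXiv:2602.15175.

\bibitem[SS]{SS}
B.~Sturmfels, S.~Sullivant, \emph{Combinatorial secant varieties}, Pure Appl. Math.
Q. 2 (2006).

\bibitem[S]{S}
S.~Sullivant, \emph{Combinatorial symbolic powers}, J. Algebra 319 (2008).

\end{thebibliography}
\end{document}
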